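\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Violating the Quantum Supremacy Tsirelson Inequality\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A noiseless quantum computer running a random circuit earns a linear cross-entropy score of about $2$. Kretschmer asked whether any efficient quantum algorithm can earn substantially more, and proved that this takes exponentially many queries when the circuit is a Haar-random black box.

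We show that the answer changes once the algorithm can read the gates. Consider geometrically local circuits of constant depth with Haar-random gates on qudits of polynomial dimension, or the corresponding circuits of logarithmic depth on a two-dimensional grid of qubits. Their ideal score is $2+o(1)$, yet \emph{every} constant score is achievable in quantum polynomial time. For the two random IQP ensembles of Bremner, Montanaro, and Shepherd, we raise the score in polynomial time from $2$ to $3$ and from $3$ to $5$. For qudit circuits of arbitrary depth and connectivity, a device that supplies its own circuit can reach every constant score, while the circuit remains statistically close to random.

Our main tool makes $k$ copies of a circuit give identical measurement outcomes at polynomial cost. It also prepares $k$ copies of one trajectory of a regularly monitored random circuit of large local dimension, overcoming the postselection problem in that model.
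\end{abstract}

\section{Introduction}

Random circuit sampling experiments \cite{Arute} are judged by how likely their samples are under the ideal circuit. For a circuit $C$ with $N$ possible outcomes, let $p_C(z)=|\langle z|C|0\rangle|^2$. The \emph{linear cross-entropy score} of an outcome $z$ is $Np_C(z)$. Following Kretschmer \cite{Kre}, we study the task of making this score large in expectation.

\begin{problem}[$b$-XHOG]
Given a circuit $C$ drawn from an ensemble $\mathcal D$, output $z$ such that $\E[Np_C(z)]\ge b$. The expectation is over both $C$ and the algorithm.
\end{problem}

A blind guess scores $1$, and for suitable ensembles efficient classical algorithms are believed to do hardly better \cite{AG}. Running $C$ without noise gives the \emph{ideal score}. It is about $2$ when $Np_C(z)$ is approximately exponentially distributed, which is the Porter--Thomas law.

Kretschmer \cite{Kre}, crediting the question to Aaronson, asked whether a polynomial-time quantum algorithm can substantially beat the ideal score. A proof that it cannot would be a ``quantum supremacy Tsirelson inequality,'' analogous to the limit on quantum strategies in a Bell test. He proved such an inequality for a Haar-random unitary given as an oracle: scoring $2+\varepsilon$ takes $\widetilde\Omega(N^{1/4})$ queries. Bhateja, Esmaili, and Mantri \cite{BEM} recently obtained the tight bound $\Theta(N^{1/3})$, and the same bound for beating the ideal score $3$ of Fourier sampling.

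The question matters for certified randomness \cite{AH}. As explained in \cite{BEM}, a device that can beat the ideal score can spend its surplus on rounds in which its output is fixed in advance. A near-ideal score can therefore certify near-maximal entropy only if a Tsirelson inequality holds.

A real device receives a list of gates, however, and query bounds say nothing about what it can do with that list. The last open problem in \cite{Kre} asks for evidence that the inequality survives in this setting. We show that for several standard ensembles it is false.

\subsection{Our Results}

All of our results are unconditional. The ensembles are defined precisely in Section~\ref{sec:ensembles}.

\paragraph{Shallow Random Circuits}
Place $m$ qudits of dimension $q=\poly(m)$ on a grid, and apply a constant number of layers of Haar-random gates to nearby qudits. Viewing each qudit as a patch of qubits, and each gate as a small random circuit, gives an $n$-qubit circuit of depth $O(\log n)$. These are the low-depth random circuits of Schuster, Haferkamp, and Huang \cite{SHH}, which form approximate unitary designs. In one dimension they can be simulated classically. In two dimensions, tensor network contraction takes time $2^{\widetilde O(\sqrt n)}$, and there is evidence that no efficient classical simulation exists \cite{Napp,WGLS,MHM}.

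\begin{theorem}[Informal version of Theorem~\ref{thm:shallow} and Corollary~\ref{cor:qubits}]\label{thm:intro}
For connected, geometrically local, constant-depth random circuits on $m$ qudits of dimension $q\ge m^3$, the ideal score is $2+o(1)$. Nevertheless, for every constant $b$, a quantum algorithm solves $b$-XHOG in time $\poly(m,q)$. For every $b$, the same holds, in time $\poly(n)$, for an ensemble of depth-$O(\log n)$ circuits of Haar-random nearest-neighbor gates on a square grid of $n$ qubits.
\end{theorem}

So no constant can serve as a Tsirelson bound for these ensembles. For a fixed integer $k$, the algorithm samples $z$ with probability nearly proportional to $p_C(z)^k$, which scores about $k+1$. In the black-box model, the case $k=2$ already needs $\Omega(N^{1/3})$ queries \cite{BEM}. One consequence is that an efficient device can match the ideal expected score while returning the all-zeros string $99\%$ of the time.

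The algorithm also works when only some qudits are measured. It then returns a Born-distributed outcome $z$ together with $k$ copies of the post-measurement state $\ket{\psi_z}$ (Corollary~\ref{cor:trajectories}). Obtaining even two copies by repetition takes exponential time. This is the \emph{postselection problem} in the study of measurement-induced phases \cite{FKNV,McG}. Earlier ways around it use special structure, such as Clifford gates \cite{FKNV}, dynamics that is unitary in a spatial direction \cite{IK}, or a restricted class of states \cite{MY}. Our result applies to Haar-random gates of large local dimension, and makes no assumption about the entanglement of $\ket{\psi_z}$.

\paragraph{Deep Random Circuits}
Bell tests are sound only if the device cannot choose its own questions. The same loophole is present here at every depth, even if the device's choice is required to look random.

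\begin{theorem}[Informal version of Theorem~\ref{thm:deep}]
Fix a constant $b$ and any connected architecture with $\ell$ gates of bounded arity on qudits of dimension $q\ge\ell^3$. A quantum algorithm running in time $\poly(\ell,q)$ outputs a pair $(C,z)$ with expected score at least $b$, where $C$ is within total variation distance $o(1)$ of a circuit with independent Haar-random gates.
\end{theorem}

\paragraph{IQP Circuits}
Our last result needs neither geometric locality nor large qudits. It concerns the two ensembles of commuting circuits whose classical hardness was conjectured by Bremner, Montanaro, and Shepherd \cite{BMS}. One comes from random Ising models on the complete graph. The other is Fourier sampling of a random cubic polynomial, an explicit counterpart of the Fourier sampling oracle in \cite{Kre,BEM}.

\begin{theorem}[Informal version of Theorem~\ref{thm:iqp}]
A polynomial-time quantum algorithm scores at least $3-o(1)$ on random Ising IQP circuits, whose ideal score is $2+o(1)$. It scores at least $5-o(1)$ on random cubic IQP circuits, whose ideal score is $3+o(1)$.
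\end{theorem}

We do not settle the question for deep Haar-random circuits chosen by the verifier, or for the uniform brickwork architecture on qubits.

\subsection{Our Techniques}

One could sample proportionally to $p_C(z)^k$ by running $k$ copies of $C$ and waiting until all outcomes agree, but this takes exponential time. Our algorithm never runs $C$. It treats $C$ as a tensor network, cuts the network into blocks of constant size, and sweeps through the blocks in an order that need not respect the direction of time.

Once its local outcome $z$ is fixed, a block is a matrix $M_z$ from the wires already reached to the wires still ahead. A single $M_z$ is generally far from an isometry. The main observation is that the map
\[
\ket\phi\longmapsto\sum_z\ket z\otimes M_z^{\otimes k}\ket\phi
\]
can still be nearly proportional to an isometry, because the distortions average out over $z$. This map advances $k$ copies of the network with one shared outcome. It acts on $O(\log q)$ qubits, so we can implement it by brute force.

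The averaging succeeds if the block has enough outcomes to pay for any shrinking of the frontier, and the same must be true of every part of the block. Since the frontier has to shrink to nothing, the blocks must be chosen carefully. Outcomes grow with volume while the frontier grows with surface area, and we turn this into a suitable sweep using the submodularity of graph cuts. The final block has no wires ahead of it. There the map is nearly isometric only on the symmetric subspace of the $k$ copies, but our state lies in that subspace.

Several ingredients come from earlier work. Ippoliti and Khemani \cite{IK} read circuits sideways to avoid postselection. Tensor network states with invertible local maps, including maps invertible only on a symmetric subspace, are prepared site by site in \cite{STV,SCT}. The randomizing effect of many measurement outcomes on $k$ copies underlies deep thermalization \cite{HC}. Our estimates use the standard expansion of random networks into permutations, and its relation to minimal cuts \cite{Hayden,ZN}. What we add is a way to make the replicated network of a generic circuit approximately isometric from the first block to the last.

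For IQP circuits we use a different idea. Squaring the amplitudes corresponds to convolving the phase function with itself. Each value of this convolution is a quadratic Gauss sum, so it can be computed exactly, much as in Shepherd's computation of IQP correlations \cite{She}. We show that these values are flat enough to be loaded into a quantum state by rejection sampling.

\section{Preliminaries}

\subsection{Notation}

We write $[q]=\{0,\ldots,q-1\}$, and $\E_z$ for the average over a uniformly random outcome. The norm $\|\cdot\|$ is the Euclidean norm on vectors and the operator norm on matrices. The \emph{rescaled amplitudes} of $C$ are $a(z)=\sqrt N\langle z|C|0\rangle$. Thus $z$ scores $|a(z)|^2$, and the ideal score is $\E_C\E_z|a(z)|^4$.

For $\sigma\in S_t$, let $|\sigma|$ be the least number of transpositions with product $\sigma$. It equals $t$ minus the number of cycles of $\sigma$.

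The parameters $c$ and $k$ below are constants. All implicit constants, including exponents of polynomials, may depend on them. Each step of our algorithms needs only inverse-polynomial accuracy, so we suppress the rounding of gate entries and the errors of gate synthesis.

\subsection{Circuit Ensembles}\label{sec:ensembles}

An \emph{architecture} consists of $m$ qudits, initially in the state $\ket0$, and a sequence of gate positions. Every qudit meets at least one gate. Let $d_g$ be the number of qudits on which gate $g$ acts. The gates cut each qudit's line into an \emph{initial wire}, some \emph{internal wires}, and an \emph{output wire}. The \emph{gate graph} has the gates as vertices and the internal wires as edges.

\begin{definition}\label{def:local}
An architecture is \emph{$c$-local} if:
\begin{enumerate}[(1)]
\item each gate acts on at most $c$ qudits, and each qudit meets at most $c$ gates;
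\item the gate graph is connected; and
\item each ball of radius $\rho$ in the gate graph has at most $c(\rho+1)^c$ vertices.
\end{enumerate}
\end{definition}

Connected architectures of constant depth and constant range, on grids of any fixed dimension, are $c$-local for some constant $c$. Unless stated otherwise, the gates are independent and Haar-random, and the qudits have dimension $q$.

A random unitary is a \emph{$(t,\eta)$-design} if, for all $t'\le t$, every product of $t'$ entries and $t'$ conjugated entries has expectation within $\eta$ of its Haar value.

\begin{fact}[\cite{BHH,Chen}]\label{fact:design}
For fixed $t$, one-dimensional brickwork circuits of Haar-random two-qubit gates on $\xi$ qubits form $(t,\eta)$-designs in depth $O(\xi+\log(1/\eta))$.
\end{fact}

\begin{definition}[\cite{BMS}]\label{def:iqp}
An \emph{IQP circuit} is $H^{\otimes n}DH^{\otimes n}$, where $D\ket x=\varphi(x)\ket x$. In the \emph{cubic ensemble}, $\varphi=(-1)^f$ for a uniformly random polynomial $f:\mathbb F_2^n\to\mathbb F_2$ of degree at most $3$. In the \emph{Ising ensemble},
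\[
\varphi(x)=\omega^{\sum_ih_ix_i+2\sum_{i<j}J_{ij}x_ix_j},\qquad\omega=e^{\pi\mathrm i/4},
\]
with $h_i\in\mathbb Z_8$ and $J_{ij}\in\mathbb Z_4$ independent and uniform. The algorithm is given the coefficients.
\end{definition}

In \cite{BMS} the Ising ensemble is written with $\pm1$ spins and couplings that are multiples of $\pi/8$. Substituting $1-2x_i$ for the spins gives the form above, up to a global phase.

\subsection{Other Useful Facts}

\begin{fact}[\cite{CS}]\label{fact:wg}
Fix $t$. For a Haar-random unitary $U$ of dimension $d\ge t$,
\[
\E\prod_{\alpha=1}^tU_{x_\alpha y_\alpha}\overline{U_{x'_\alpha y'_\alpha}}
=\sum_{\sigma,\tau\in S_t}\Wg(\sigma^{-1}\tau,d)\prod_{\alpha=1}^t\mathbf 1[x_\alpha=x'_{\sigma(\alpha)}]\,\mathbf 1[y_\alpha=y'_{\tau(\alpha)}].
\]
Here $d^t\,\Wg(\mathrm{id},d)=1+O(d^{-2})$, and $d^t\,\Wg(\pi,d)=O(d^{-|\pi|})$ for every $\pi$.
\end{fact}

The next lemma converts a sampling guarantee into a score.

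\begin{lemma}\label{lem:score}
Let $a$ be a random function on a finite set $\mathcal Z$, and let $Q$ be a distribution on $\mathcal Z$ depending on the same randomness. Let $\gamma_k,\gamma_{k+1},\gamma_{k+2}$ be positive constants. Suppose that $\E\E_z|a(z)|^{2j}=\gamma_j+o(1)$ for $j=k+1,k+2$, and that
\begin{equation}\label{eq:close}
\E\sum_z\left|Q(z)-\frac{|a(z)|^{2k}}{\gamma_k|\mathcal Z|}\right|=o(1).
\end{equation}
Then $\E\sum_zQ(z)|a(z)|^2\ge\gamma_{k+1}/\gamma_k-o(1)$.
\end{lemma}

\begin{proof}
Fix $L>0$. For $y\ge0$ we have $y\ge\min(y,L)\ge y-y^2/L$. Applying \eqref{eq:close} to the bounded function $\min(|a|^2,L)$ gives
\[
\E\sum_zQ(z)|a(z)|^2\ge\frac{\gamma_{k+1}-\gamma_{k+2}/L}{\gamma_k}-o(1).
\]
Since $L$ is arbitrary, the lemma follows.
\end{proof}

\section{Shallow Random Circuits}\label{sec:shallow}

Let $Z$ be a set of qudits, which we call \emph{measured}. For $z\in[q]^Z$, define a vector on the remaining qudits by
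\[
\ket{a_z}=q^{|Z|/2}(\bra z\otimes I)\,C\ket{0^m}.
\]
When all qudits are measured, this is the scalar $a(z)$. Put $\lambda=k!$ in that case, and $\lambda=1$ otherwise. Our goal is to prepare
\begin{equation}\label{eq:target}
\ket{\Psi_k}=\frac1{\sqrt{\lambda q^{|Z|}}}\sum_{z\in[q]^Z}\ket z\otimes\ket{a_z}^{\otimes k}.
\end{equation}

\begin{theorem}\label{thm:replicate}
Let $C$ be a random circuit on a $c$-local architecture with $q\ge m^3$. Then
\begin{equation}\label{eq:norm}
\E_C\|\Psi_k\|^2=1+O(mq^{-3/4}).
\end{equation}
Given $C$ and $Z$, a quantum algorithm running in time $\poly(m,q)$ prepares a state $\ket{\mathrm{ok}}\ket\Phi+\ket{\mathrm{fail}}\ket{\Phi'}$ such that
\begin{equation}\label{eq:error}
\E_C\|\Phi-\Psi_k\|^2=O(m^2q^{-3/4}).
\end{equation}
For some constant $\beta=\beta(c,k)$, both statements also hold when the gates are independent $(2k,q^{-\beta})$-designs.
\end{theorem}

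The proof has three steps. Lemma~\ref{lem:sweep} chooses the blocks, using only the architecture. Lemmas~\ref{lem:expansion} and~\ref{lem:block} show that each replicated block is nearly an isometry. A hybrid argument then adds up the errors.

\subsection{Choosing the Blocks}

We work with a multigraph $G$ that has two vertices $g^-,g^+$ for each gate $g$, representing its input and output sides. They are joined by $d_g$ parallel \emph{gate edges}, one for each qudit of $g$. An internal wire from $g$ to a later gate $g'$ is an edge between $g^+$ and $g'^-$. Let $V$ be the vertex set. Then $G$ is connected, its degrees are at most $2c$, and its balls of radius $\rho$ have at most $2c(\rho+1)^c$ vertices.

Initial wires of $g$ are attached to $g^-$ and output wires to $g^+$, but they are not edges of $G$. For $S\subseteq V$, let $w(S)$ count the output wires attached to $S$, measured or not. Let $\partial S$ count the edges leaving $S$.

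Each qudit traces a path in $G$ with at most $2c$ vertices. These paths are edge-disjoint and cover $V$. A path that meets $S$ either ends in $S$ or uses an edge leaving $S$. Therefore
\begin{equation}\label{eq:volume}
|S|\le2c\,(w(S)+\partial S).
\end{equation}

Set $\kappa=4k$ and
\[
F(S)=w(S)-\kappa\,\partial S.
\]
Call $R\subseteq V$ \emph{stable} if $F(R')<F(R)$ for every proper subset $R'$ of $R$.

\begin{lemma}\label{lem:stable}
Stable sets have the following properties.
\begin{enumerate}[(a)]
\item A union of stable sets is stable, and so is each connected component of a stable set.
\item A stable set contains both or neither of $g^-$ and $g^+$.
\item There is a constant $\rho$ such that each vertex $v$ belongs to a stable subset of the ball of radius $\rho$ around $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cut functions are submodular, so $F(X\cup A)-F(X)\ge F(A)-F(X\cap A)$ for all $X$ and $A$. Hence adding a stable set $A$ to $X$ strictly increases $F$, unless $A\subseteq X$. If $A,A'$ are stable and $X\subsetneq A\cup A'$, then adding $A$ and then $A'$ shows that $F(X)<F(A\cup A')$. The claim about components holds because $F$ is additive over disjoint sets with no edges between them.

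(b) Suppose that $R$ contains one vertex $v$ of a gate $g$ but not the other. The $d_g$ gate edges at $v$ leave $R$, and $v$ has at most $d_g-w(\{v\})$ other edges. Deleting $v$ thus lowers $\partial R$ by at least $w(\{v\})$. As $\kappa\ge1$, this does not decrease $F$, so $R$ is not stable.

(c) Let $\theta=1/(16c^2\kappa)$, and choose $\rho$ with $(1+\theta)^\rho>2c(\rho+1)^c$. Among the subsets of the ball that maximize $F$, let $X$ be minimal under inclusion. Then $X$ is stable.

Suppose that $v\notin X$. Let $S_j$ be the ball of radius $j$ around $v$ in the graph $G-X$. By the choice of $\rho$, some $j<\rho$ satisfies $|S_{j+1}|\le(1+\theta)|S_j|$. Put $S=S_j$, and let $e$ count the edges from $S$ to $V\setminus(S\cup X)$. These edges end in $S_{j+1}\setminus S$, so $e\le2c\theta|S|$. The other $\partial S-e$ edges leaving $S$ end in $X$. Using \eqref{eq:volume},
\[
F(X\cup S)-F(X)=w(S)+\kappa\,\partial S-2\kappa e\ge\frac{|S|}{2c}-\frac{|S|}{4c}>0.
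\]
Since $X\cup S$ lies in the ball, this contradicts the choice of $X$.
\end{proof}

Given an ordered partition $B_1,\ldots,B_\ell$ of $V$, write $R_i=B_i\cup\cdots\cup B_\ell$ for the part that remains just before step $i$. For $S\subseteq B_i$, let $\inn(S)$ count the edges from $S$ to $V\setminus R_i$, and let $\out(S)$ count the edges from $S$ to $R_i\setminus S$.

\begin{lemma}\label{lem:sweep}
In polynomial time, one can partition the gates into blocks $B_1,\ldots,B_\ell$ of size $O(1)$ such that:
\begin{enumerate}[(a)]
\item every $R_i$ is connected, and if there are unmeasured output wires, then one is attached to $B_\ell$;
\item every nonempty $S\subseteq B_i$ satisfies $\inn(S)-\out(S)<w(S)/(4k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stable}, each vertex $v$ lies in a connected stable set $X_v$ of constant size, which we can find by exhaustive search in a ball. Begin with $R=X_{v_0}$, where $v_0$ carries an unmeasured output wire if there is one. While $R\ne V$, pick a vertex $v\notin R$ adjacent to $R$, and replace $R$ by $R\cup X_v$. Every set obtained is connected, stable, and a union of whole gates.

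Number these sets in reverse order as $V=R_1\supsetneq\cdots\supsetneq R_\ell$. Put $R_{\ell+1}=\emptyset$ and $B_i=R_i\setminus R_{i+1}$. Part (a) is immediate. Part (b) follows from
\[
0<F(R_i)-F(R_i\setminus S)=w(S)-\kappa\,(\inn(S)-\out(S)).\qedhere
\]
\end{proof}

\subsection{Replicated Blocks Are Nearly Isometries}

Fix a block $B_i$. Call an internal wire \emph{inner} if both ends are in $B_i$, and \emph{incoming} if it joins $B_i$ to an earlier block. The \emph{outgoing} wires are those joining $B_i$ to later blocks, together with the unmeasured output wires of $B_i$. These terms refer to the order of the blocks, not to time in $C$. Let $Z_i$ be the set of measured output wires of $B_i$.

For $z\in[q]^{Z_i}$, define a matrix $M_{i,z}$ from the incoming to the outgoing wires as follows. Multiply each gate $g$ of the block by $q^{d_g/2}$. Fix the indices of the initial wires to $0$ and those of $Z_i$ to $z$, and sum over the indices of the inner wires. Finally, multiply by $q^{-1/2}$ for each inner or outgoing wire.

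The sum of $d_g$ over all gates is $m$ plus the number of internal wires. Each internal wire and each unmeasured output wire receives exactly one factor $q^{-1/2}$. So the scalars from all blocks multiply to $q^{|Z|/2}$, and
\begin{equation}\label{eq:factor}
\ket{a_z}=M_{\ell,z_\ell}\cdots M_{1,z_1}.
\end{equation}
Here $z_i$ is the restriction of $z$ to $Z_i$, and each matrix acts as the identity on the other open wires.

Call $B_i$ \emph{closing} if $i=\ell$ and all qudits are measured. For a closing block, let $\lambda_i=k!$, and let $P_i$ project onto the symmetric subspace of $k$ copies of the whole incoming space. For any other block, let $\lambda_i=1$ and $P_i=I$. Define
\begin{equation}\label{eq:K}
K_i=\frac1{\sqrt{\lambda_iq^{|Z_i|}}}\sum_z\ket z\otimes M_{i,z}^{\otimes k},
\qquad
E_i=\E_z\,(M_{i,z}^\dagger M_{i,z})^{\otimes k}.
\end{equation}
Then $K_i^\dagger K_i=E_i/\lambda_i$, and \eqref{eq:factor} gives $\ket{\Psi_k}=K_\ell\cdots K_1$.

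We next compute the first two moments of $E_i$. For a permutation $\sigma$, let
\[
j(\sigma)=|\{\alpha\le k:\sigma(\alpha)>k\}|.
\]
This is $0$ on $S_k$ and at most $k$ on $S_{2k}$. A transposition changes $j$ by at most one, so
\begin{equation}\label{eq:lipschitz}
|j(\sigma)-j(\tau)|\le|\sigma^{-1}\tau|.
\end{equation}

\begin{lemma}\label{lem:expansion}
Let $p\in\{1,2\}$ and $t=pk$. Then $\E_C[E_i^p]=\sum_\sigma T(\sigma)$, where $\sigma$ assigns a permutation $\sigma_v\in S_t$ to each $v\in B_i$, and $T(\sigma)$ is the product of the following factors:
\begin{enumerate}[(1)]
\item $q^{td_g}\,\Wg(\sigma_{g^+}^{-1}\sigma_{g^-},q^{d_g})$ for each gate $g$;
\item $q^{-|\sigma_u^{-1}\sigma_v|}$ for each inner wire $uv$, and $q^{-|\sigma_v|}$ for each outgoing wire at $v$;
\item $1/q$ for each measured output wire at a vertex $v$ with $j(\sigma_v)>0$;
\item for each incoming wire at $v$, an operator permuting the $k$ copies of that wire, times a scalar between $1$ and $q^{j(\sigma_v)}$.
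\end{enumerate}
For $p=1$, the operator in (4) is the one given by $\sigma_v$. For $p=2$ and $\sigma_v\in S_k\times S_k$, it is the product of those given by the two components of $\sigma_v$.
\end{lemma}

\begin{proof}
The matrix $E_i^p$ contains $t$ copies of each gate and $t$ copies of its conjugate. When $p=2$, let copies $1,\ldots,k$ belong to the left factor $E_i$. Apply Fact~\ref{fact:wg} to each gate, with $\sigma_{g^+}$ acting on its output indices and $\sigma_{g^-}$ on its input indices. With the rescaling of the gates, this gives (1).

For fixed $\sigma$, the remaining sum factors over the wires. Let $x_\alpha$ be the index of a wire in copy $\alpha$, and $x'_\alpha$ its index in the conjugate copy. An endpoint $v\in B_i$ imposes $x_\alpha=x'_{\sigma_v(\alpha)}$ for all $\alpha$.

On an inner wire $uv$, the two constraints have $q^{t-|\sigma_u^{-1}\sigma_v|}$ common solutions, and the normalization is $q^{-t}$. On an outgoing wire, the product $M^\dagger M$ imposes $x_\alpha=x'_\alpha$, just as a second endpoint labeled by the identity would. This gives (2).

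On an initial wire all indices are $0$, and the constraint always holds. On a measured wire, the indices with $\alpha\le k$ share one uniformly random value, and those with $\alpha>k$ share an independent one. The constraint always holds if $j(\sigma_v)=0$. Otherwise it holds exactly when the two values agree. This gives (3).

Now consider an incoming wire. For $p=1$, the row index is $x'$ and the column index is $x$, so the constraint is a permutation operator. For $p=2$, the row index is $(x'_1,\ldots,x'_k)$ and the column index is $(x_{k+1},\ldots,x_{2k})$. Matrix multiplication imposes $x_\alpha=x'_{k+\alpha}$ for $\alpha\le k$, and sums over these indices. The equalities form chains that match column indices with row indices, and closed cycles that each contribute $q$. A closed cycle involves only summed indices, so it uses an equality $x_\alpha=x'_{\sigma_v(\alpha)}$ with $\alpha\le k<\sigma_v(\alpha)$. There are therefore at most $j(\sigma_v)$ cycles. If $j(\sigma_v)=0$, the constraints separate into those of the two factors. This gives (4).
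\end{proof}

\begin{lemma}\label{lem:block}
For blocks of constant size satisfying Lemma~\ref{lem:sweep}(a),
\[
\|\E_C[E_i]-\lambda_iP_i\|=O(1/q).
\]
If Lemma~\ref{lem:sweep}(b) also holds, then
\[
\|\E_C[E_i^2]-\lambda_i^2P_i\|=O(q^{-3/4}).
\]
\end{lemma}

\begin{proof}
The sum in Lemma~\ref{lem:expansion} has $O(1)$ terms. Extend each $\sigma$ to $R_i$ by assigning the identity to the vertices of $R_{i+1}$. A gate $g$ corresponds to $d_g$ parallel edges. So by Fact~\ref{fact:wg}, the factors (1), and the factors (2) from internal wires, have product
\begin{equation}\label{eq:edges}
O\Bigl(\prod_{uv}q^{-|\sigma_u^{-1}\sigma_v|}\Bigr),
\end{equation}
where $uv$ ranges over the edges of $G$ inside $R_i$.

First suppose that $j(\sigma_v)=0$ for every $v$, as is always the case for $p=1$. Then the factors (4) have norm $1$. Since $R_i$ is connected, $\|T(\sigma)\|=O(1/q)$ unless $\sigma$ is constant on $R_i$. If the block is not closing, then either $R_{i+1}\ne\emptyset$ or the block has an unmeasured output wire. In both cases only the identity assignment can contribute more than $O(1/q)$, and it contributes $(1+O(q^{-2}))I$. If the block is closing, each constant assignment permutes the copies of all incoming wires in the same way. Up to $O(q^{-2})$, these terms sum to $k!\,P_i$ for $p=1$, and to $(k!)^2P_i$ for $p=2$. This proves the first claim and gives the main term of the second.

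It remains to bound terms with $p=2$ and $j(\sigma_v)>0$ for some $v$. For $1\le h\le k$, let
\[
A_h=\{v\in B_i:j(\sigma_v)\ge h\}.
\]
These sets are nested, and $A_1\ne\emptyset$. An edge $uv$ inside $R_i$ leaves exactly $|j(\sigma_u)-j(\sigma_v)|$ of them. By \eqref{eq:lipschitz}, the quantity \eqref{eq:edges} is therefore $O(q^{-\sum_h\out(A_h)})$. The factors (4) have total norm at most $q^{\sum_h\inn(A_h)}$. Each output wire attached to $A_1$ contributes at most $1/q$, by (3) if it is measured and by (2) if it is not. Hence
\[
\|T(\sigma)\|=O(q^{\Delta}),\qquad\Delta=\sum_{h=1}^k\bigl(\inn(A_h)-\out(A_h)\bigr)-w(A_1).
\]
Now apply Lemma~\ref{lem:sweep}(b). If $w(A_1)=0$, each nonempty $A_h$ contributes a negative integer, so $\Delta\le-1$. Otherwise,
\[
\Delta\le k\cdot\frac{w(A_1)}{4k}-w(A_1)\le-\frac34.\qedhere
\]
\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:replicate}]
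Compute the blocks of Lemma~\ref{lem:sweep}. There are $\ell\le cm$ of them. Each $K_i$ has dimensions $q^{O(1)}$ and depends on $O(1)$ gates, so we can compute it classically. Let $W_i$ be obtained from $K_i$ by replacing each singular value $s$ with $\min(s,1)$. Then
\[
\ket\phi\longmapsto\ket{\mathrm{ok}}\,W_i\ket\phi+\ket{\mathrm{fail}}\sqrt{I-W_i^\dagger W_i}\,\ket\phi
\]
is an isometry, after padding the two branches to a common dimension. It acts on $O(\log q)$ qubits, so general-purpose synthesis implements it in time $\poly(q)$. The algorithm applies these isometries in order, and reports success if all flags are $\mathrm{ok}$. It stores the outcomes so far and $k$ copies of each open wire, which is $O(m)$ qudits in total. Its successful branch is $\ket\Phi=W_\ell\cdots W_1$.

Let $\ket{\phi_i}=K_i\cdots K_1$, with $\phi_0=1$. The vector $\phi_{i-1}$ is independent of the gates in $B_i$. We also have $P_i\phi_{i-1}=\phi_{i-1}$. This needs checking only for a closing block. There every open wire is incoming, and $\phi_{i-1}$ has the form $\sum_z\ket z\ket{\chi_z}^{\otimes k}$, which is symmetric.

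Conditioning on the earlier blocks and using Lemma~\ref{lem:block}, we obtain
\begin{align}
\E\|\phi_i\|^2&=(1+O(q^{-3/4}))\,\E\|\phi_{i-1}\|^2,\label{eq:step1}\\
\E\|(K_i^\dagger K_i-I)\phi_{i-1}\|^2&=O(q^{-3/4})\,\E\|\phi_{i-1}\|^2.\label{eq:step2}
\end{align}
Iterating \eqref{eq:step1} proves \eqref{eq:norm}, and shows that $\E\|\phi_i\|^2=O(1)$ for all $i$.

Since $s-\min(s,1)\le|s^2-1|$, every vector $\phi$ satisfies $\|(K_i-W_i)\phi\|\le\|(K_i^\dagger K_i-I)\phi\|$. Now write
\[
\Psi_k-\Phi=\sum_{i=1}^\ell W_\ell\cdots W_{i+1}(K_i-W_i)\phi_{i-1}.
\]
The $W_i$ are contractions, so by \eqref{eq:step2} each summand has expected squared norm $O(q^{-3/4})$. The Cauchy--Schwarz inequality gives \eqref{eq:error}.

Apart from independence, we used the gate distribution only through Lemma~\ref{lem:block}. The matrices $E_i$ and $E_i^2$ have $q^{O(1)}$ entries. Each entry is a sum of $q^{O(1)}$ monomials with coefficients at most $q^{O(1)}$. Each monomial involves $O(1)$ gates, and has equal degree, at most $2k$, in each gate and its conjugate. For a large enough constant $\beta$, passing to $(2k,q^{-\beta})$-designs therefore changes both expected matrices by $O(1/q)$ in norm.
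\end{proof}

Our main result follows.

\begin{theorem}\label{thm:shallow}
Fix $c$ and $k$. For random circuits on $c$-local architectures with $q\ge m^3$ and $m\to\infty$, we have $\E_C\E_z|a(z)|^{2j}=j!+o(1)$ for each fixed $j$. In particular, the ideal score is $2+o(1)$.

A quantum algorithm running in time $\poly(m,q)$ solves $(k+1-o(1))$-XHOG. Its output is within expected total variation distance $o(1)$ of the distribution proportional to $p_C(z)^k$.
\end{theorem}

\begin{proof}
Let all qudits be measured. Then $\|\Psi_j\|^2=\E_z|a(z)|^{2j}/j!$, so \eqref{eq:norm} gives the moments.

Run the algorithm of Theorem~\ref{thm:replicate}. Measure $z$ on success, and output $0^m$ on failure. Let $Q$ be the resulting distribution. By \eqref{eq:norm} and \eqref{eq:error},
\[
\E\sum_z\bigl||\Phi(z)|^2-|\Psi_k(z)|^2\bigr|\le\E\bigl[\|\Phi-\Psi_k\|\,(1+\|\Psi_k\|)\bigr]=O(mq^{-3/8})=o(1).
\]
Together with \eqref{eq:norm}, this shows that the failure probability $1-\E\|\Phi\|^2$ is $o(1)$. So \eqref{eq:close} holds with $\gamma_k=k!$, and Lemma~\ref{lem:score} gives a score of at least $(k+1)!/k!-o(1)$. Finally, $Q$ has total mass $1$, so normalizing $|\Psi_k|^2$ at most doubles its $\ell_1$ distance from $Q$.
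\end{proof}

A fixed outcome has expected score $1$. Suppose that a device runs this algorithm with probability $1/(k-1)$ and outputs $0^m$ otherwise. Its expected score is at least $1+k/(k-1)-o(1)$, which eventually exceeds the ideal score. Taking $k=101$ gives the claim in the introduction.

To pass to qubits, take a square grid of $m$ qudits. Use two layers of gates on $2\times2$ plaquettes, with the second tiling shifted diagonally and plaquettes truncated at the boundary. This architecture is $c$-local for an absolute constant $c$. Let $\xi$ be the least perfect square with $\xi\ge3\log_2m$, and represent each qudit by a square of $\xi$ qubits, so that $n=m\xi$. Replace each gate by an independent depth-$d$ brickwork circuit of Haar-random two-qubit gates, along a path that snakes through its rectangle of qubits. Call the resulting ensemble $\mathcal D_{n,d}$. It is a two-dimensional instance of the construction in \cite{SHH}.

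\begin{corollary}\label{cor:qubits}
For every constant $b$ there is a constant $c_b$ such that, whenever $c_b\log n\le d\le\poly(n)$, the ensemble $\mathcal D_{n,d}$ has ideal score $2+o(1)$, and a polynomial-time quantum algorithm solves $b$-XHOG on it for all large $n$.
\end{corollary}

\begin{proof}
Take an integer $k\ge b$. We have $m^3\le q=2^\xi\le\poly(n)$, so the unitary applied to each plaquette can be computed in polynomial time. By Fact~\ref{fact:design}, for any constant $\beta$ these unitaries are $(2k+4,q^{-\beta})$-designs once $c_b$ is large enough. The proof of Theorem~\ref{thm:shallow} needs Theorem~\ref{thm:replicate} only for powers up to $k+2$, so it applies.
\end{proof}

Leaving some qudits unmeasured gives copies of a post-measurement state.

\begin{corollary}\label{cor:trajectories}
Let $C$ be a random circuit on a $c$-local architecture with $q\ge m^3$, and suppose that some qudit is unmeasured. Let $p(z)$ be the probability of the outcome $z\in[q]^Z$, and let $\ket{\psi_z}=\ket{a_z}/\|a_z\|$. Then the algorithm of Theorem~\ref{thm:replicate} satisfies
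\[
\E_C\Bigl\|\,\ket\Phi-\sum_z\sqrt{p(z)}\,\ket z\ket{\psi_z}^{\otimes k}\Bigr\|^2=O(m^2q^{-3/4}).
\]
\end{corollary}

\begin{proof}
Put $y_z=\|a_z\|^2=q^{|Z|}p(z)$. The squared distance from $\Psi_k$ to the target is
\[
\E_zy_z\bigl(y_z^{(k-1)/2}-1\bigr)^2\le\E_zy_z\bigl(y_z^{k-1}-1\bigr)^2=\|\Psi_{2k-1}\|^2-2\|\Psi_k\|^2+\|\Psi_1\|^2.
\]
By \eqref{eq:norm}, this has expectation $O(mq^{-3/4})$. Now use \eqref{eq:error}.
\end{proof}

Definition~\ref{def:local} bounds the lifetime of a qudit, rather than the depth of the circuit. Consider a monitored brickwork circuit of arbitrary depth in which every site is measured and reset at least once in each interval of $O(1)$ layers. Counting each reset as a new qudit gives a $c$-local architecture, provided that the gate graph stays connected. Corollary~\ref{cor:trajectories} then produces a measurement record together with $k$ copies of the final state of that trajectory.

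\section{Deep Random Circuits}

Section~\ref{sec:shallow} needed shallowness and geometry to supply each block with enough outcomes. If the device also chooses the gates, then the choice of a gate can serve as an outcome, and connectivity is enough.

\begin{theorem}\label{thm:deep}
Fix $c$ and $k$. Consider any architecture with a connected gate graph and $\ell\to\infty$ gates, each acting on at most $c$ qudits of dimension $q\ge\ell^3$. A quantum algorithm running in time $\poly(\ell,q)$ outputs a circuit $C$ on this architecture and an outcome $z$ such that:
\begin{enumerate}[(1)]
\item $\E[Np_C(z)]\ge k+1-o(1)$; and
\item the distribution of $C$ is within total variation distance $o(1)$ of independent Haar-random gates.
\end{enumerate}
\end{theorem}

\begin{proof}
Let all qudits be measured. Make each gate a block, in reverse breadth-first order, so that Lemma~\ref{lem:sweep}(a) holds. For each gate, classically draw $L$ independent Haar-random candidates. Let $M_{i,u,z}$ be the block matrix for candidate $u$, and replace $K_i$ in \eqref{eq:K} by
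\[
\frac1{\sqrt{\lambda_iLq^{|Z_i|}}}\sum_{u,z}\ket{u,z}\otimes M_{i,u,z}^{\otimes k}.
\]
This replaces $E_i$ by the average $\overline E_i$ of $L$ independent copies of $E_i$. The first part of Lemma~\ref{lem:block} gives $\E\overline E_i=\lambda_iP_i+O(1/q)$. Since $\|E_i\|\le q^{O(1)}$ always,
\[
\E\bigl[\overline E_i^{\,2}\bigr]=(1-1/L)(\E E_i)^2+\E[E_i^2]/L=\lambda_i^2P_i+O(1/q)
\]
for a sufficiently large $L=\poly(q)$.

These are the two estimates used in the proof of Theorem~\ref{thm:replicate}. That proof and the proof of Theorem~\ref{thm:shallow} now apply, with $\ell$ in place of $m$ in the error bounds. We obtain a list $u$ of candidates, defining a circuit $C_u$, and an outcome $z$. Their distribution satisfies \eqref{eq:close} for the function $(u,z)\mapsto a_{C_u}(z)$ on $[L]^\ell\times[q]^m$, and Lemma~\ref{lem:score} proves (1).

For fixed $u$, the circuit $C_u$ has independent Haar-random gates. Averaging \eqref{eq:close} over the candidates thus shows that the law of the output circuit is within $o(1)$ of the measure with Haar density
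\[
X(C)=\E_z|a(z)|^{2k}/k!.
\]
We know that $\E X=1+o(1)$. To prove (2), it suffices to show that $\E X^2=1+o(1)$.

Apply Lemma~\ref{lem:expansion}, which is exact for blocks of any size, with $p=2$ and the whole circuit as one block. This computes $(k!)^2\,\E X^2$. There are no incoming or outgoing wires. Each of the $(k!)^2$ constant assignments in $S_k\times S_k$ contributes $1+O(\ell/q^2)$. Every other constant assignment contributes $O(1/q)$, by factor (3).

For the nonconstant assignments, fix a spanning tree of $G$ containing a gate edge of every gate. Bound the factors of wires outside the tree by $1$. A tree edge has factor $1+O(q^{-2})$ if its endpoints agree, and $O(1/q)$ otherwise. Summing over labels along the tree bounds the total contribution by
\[
O\bigl((1+O(1/q))^{2\ell}-1\bigr)=O(\ell/q).
\]
Hence $\E X^2=1+o(1)$.
\end{proof}

\section{IQP Circuits}

In this section $N=2^n$, and $C$ is drawn from one of the ensembles of Definition~\ref{def:iqp}. Put $\gamma_j=(2j-1)!!$ for the cubic ensemble and $\gamma_j=j!$ for the Ising ensemble. The rescaled amplitudes and the self-convolution of $\varphi$ are
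\[
a(z)=\frac1{\sqrt N}\sum_x\varphi(x)(-1)^{x\cdot z},\qquad A(s)=\frac1{\sqrt N}\sum_x\varphi(x)\varphi(x\oplus s).
\]
The convolution theorem gives
\begin{equation}\label{eq:convolution}
H^{\otimes n}\sum_sA(s)\ket s=\sum_za(z)^2\ket z.
\end{equation}
We show that $A$ is easy to compute and rarely large.

\begin{lemma}\label{lem:gauss}
Given $C$ and $s$, one can compute $A(s)$ exactly in classical polynomial time.
\end{lemma}

\begin{proof}
In the cubic ensemble, $f(x)+f(x\oplus s)$ has degree at most $2$ in $x$.

In the Ising ensemble, the integer $x_i+(x_i\oplus s_i)$ equals $2x_i$ or $1$. The integer $x_ix_j+(x_i\oplus s_i)(x_j\oplus s_j)$ equals one of
\[
2x_ix_j,\qquad x_i,\qquad x_j,\qquad1-x_i-x_j+2x_ix_j,
\]
according to the values of $s_i$ and $s_j$.

In both cases, $\varphi(x)\varphi(x\oplus s)$ is a known constant times a product of factors $\mathrm i^{x_i}$ and $(-1)^{x_ix_j}$. So $A(s)/\sqrt N$ is an inner product of two stabilizer states. Such inner products, including their phases, can be computed in polynomial time \cite{BG}.
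\end{proof}

\begin{lemma}\label{lem:iqpmoments}
In both ensembles:
\begin{enumerate}[(a)]
\item $\E_C\E_z|a(z)|^{2j}=\gamma_j+o(1)$ for $j\le4$;
\item $\E_C\bigl(\E_z|a(z)|^4\bigr)^2=\gamma_2^2+o(1)$;
\item $\frac1N\sum_{s\ne0}\E_C|A(s)|^4=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the cubic ensemble first. The dual of the degree-$3$ Reed--Muller code has distance $16$, so any eight distinct values of $\varphi$ are independent. All three quantities have degree at most $8$ in $\varphi$, so we may take $\varphi$ to be uniformly random. For $z\ne z'$, the joint law of $a(z)$ and $a(z')$ does not depend on the pair, and its moments converge to those of two independent real standard Gaussians. This proves (a) and (b). For $s\ne0$, the value $A(s)$ is $2/\sqrt N$ times a sum of $N/2$ independent signs, so $\E A(s)^4\le12$. This proves (c).

For the Ising ensemble, let $t\le4$ and consider
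\begin{equation}\label{eq:monomial}
\E\prod_{\alpha=1}^t\varphi(x^\alpha)\overline{\varphi(y^\alpha)}.
\end{equation}
Each coordinate $i$ gives a \emph{column} $(u,u')\in\{0,1\}^t\times\{0,1\}^t$, where $u_\alpha=x_i^\alpha$ and $u'_\alpha=y_i^\alpha$. Call a set of columns \emph{compatible} if all its members $(u,u')$ and $(v,v')$ satisfy
\[
|u|=|u'|\qquad\text{and}\qquad u\cdot v\equiv u'\cdot v'\pmod4,
\]
where $|u|$ is the Hamming weight. Averaging over $h$ and $J$ shows that \eqref{eq:monomial} equals $1$ if the set of columns that occur is compatible, and $0$ otherwise.

In a compatible set, $u$ determines $u'$. Indeed, suppose that it contains $(u,u')$ and $(u,u'')$. If $|u|=4$, then $u'=u''=1111$. If $|u|\le3$, then $u'\cdot u''\equiv|u|\pmod4$ forces $u'\cdot u''=|u'|=|u''|$, and again $u'=u''$.

A compatible set therefore has at most $2^t$ members. If it has $2^t$, the map $u\mapsto u'$ permutes the unit vectors, and taking inner products with those vectors shows that it is a permutation of coordinates. Conversely, every permutation of coordinates gives a compatible set.

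The number of sequences of $n$ columns whose set of values is exactly $\mathcal T$ is $(1-o(1))|\mathcal T|^n$. Hence $(t!+o(1))N^t$ tuples make \eqref{eq:monomial} nonzero. Averaging over $z$ requires $|u|+|u'|$ to be even, which is automatic. This proves (a).

For (b), take $t=4$. Averaging over two independent outcomes adds the condition that $u_1+u_2+u_1'+u_2'$ is even in every column. Exactly four permutations of coordinates satisfy it, namely those preserving $\{1,2\}$. The limit is therefore $4=\gamma_2^2$.

For (c), again take $t=4$. The quantity $N^{-1}\sum_s\E|A(s)|^4$ is $N^{-3}$ times the number of compatible sequences in which every column satisfies
\[
u_1+u_2\equiv u_3+u_4\equiv u'_1+u'_2\equiv u'_3+u'_4\pmod2.
\]
Only eight values of $u$ are allowed, and $u$ determines $u'$ within each compatible set. The number of sequences is thus $O(8^n)=O(N^3)$.
\end{proof}

\begin{theorem}\label{thm:iqp}
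The Ising and cubic ensembles have ideal scores $2+o(1)$ and $3+o(1)$, respectively. A polynomial-time quantum algorithm solves $(3-o(1))$-XHOG for the first and $(5-o(1))$-XHOG for the second.
\end{theorem}

\begin{proof}
The ideal scores are given by Lemma~\ref{lem:iqpmoments}(a). Put $r(0)=\sqrt N$, and $r(s)=n$ for $s\ne0$. Let $\widetilde A(s)=A(s)$ if $|A(s)|\le r(s)$, and $\widetilde A(s)=0$ otherwise. Note that $\widetilde A(0)=A(0)$ always.

The algorithm prepares the state proportional to $\sum_sr(s)\ket s$, a known linear combination of $\ket{0^n}$ and the uniform superposition. Using Lemma~\ref{lem:gauss}, it computes $A(s)$, rotates a flag qubit to have success amplitude $\widetilde A(s)/r(s)$, and uncomputes $A(s)$. It then measures the flag. It makes up to $n^3$ attempts. On the first success it applies $H^{\otimes n}$ and measures. If all attempts fail, it outputs $0^n$.

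Define
\[
\ket\Psi=\frac1{\sqrt{\gamma_2N}}\sum_za(z)^2\ket z,\qquad\ket{\widetilde\Psi}=\frac1{\sqrt{\gamma_2N}}H^{\otimes n}\sum_s\widetilde A(s)\ket s.
\]
Parts (a) and (b) of Lemma~\ref{lem:iqpmoments} give $\E(\|\Psi\|^2-1)^2=o(1)$. By \eqref{eq:convolution} and part (c),
\[
\E\|\Psi-\widetilde\Psi\|^2\le\frac1{\gamma_2Nn^2}\sum_{s\ne0}\E|A(s)|^4=O(n^{-2}).
\]
So outside an event of probability $o(1)$ over $C$, we have $\|\widetilde\Psi\|=1+o(1)$ and $\|\Psi-\widetilde\Psi\|=o(1)$.

For such $C$, each attempt succeeds with probability at least $\gamma_2\|\widetilde\Psi\|^2/(n^2+1)$, so some attempt succeeds with probability $1-o(1)$. The state that is then measured is $\widetilde\Psi/\|\widetilde\Psi\|$. Hence the output distribution is within $\ell_1$ distance $o(1)$ of $|\Psi|^2$. On the exceptional event this distance is at most $1+\|\Psi\|^2$, which has bounded second moment. Therefore \eqref{eq:close} holds with $k=2$.

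By Lemma~\ref{lem:score}, the score is at least $\gamma_3/\gamma_2-o(1)$. This ratio is $6/2=3$ for the Ising ensemble and $15/3=5$ for the cubic ensemble.
\end{proof}

\section{Discussion}

Our algorithms are quantum, so they do not weaken the case that high scores are classically hard to obtain. They do show that Porter--Thomas statistics, and even the design property, are not enough to transfer black-box guarantees against quantum devices to actual circuits. A certified randomness protocol that treats the ideal score as a ceiling needs a further assumption about its ensemble.

The main remaining case is that of deep random circuits chosen by the verifier, for which the Tsirelson inequality may well hold. A sweep through such a circuit meets too few outcomes to pay for shrinking its frontier. By Theorem~\ref{thm:deep}, a hardness argument at large local dimension must use the fact that the device does not choose the circuit.

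A second question concerns uniform brickwork circuits on qubits at polylogarithmic depth. The comparison between volume and surface area suggests a quasipolynomial-time violation. Our proof does not give one, because it uses large $q$ to make the error of each block inverse-polynomially small.

Finally, the exponent of our running time grows with $k$, while the heaviest outcome of a Haar-random $n$-qubit state scores $\Theta(n)$. Can one polynomial-time algorithm achieve an unbounded score on shallow two-dimensional circuits? For the IQP ensembles, we do not know how to prepare even the third power of the amplitudes.

\end{document}
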